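# EXACT EVOLUTION OF T-ODD TMD MOMENTS FROM THE HADRONIC SCALE AT LARGE $N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quark models give the Sivers and Boer–Mulders functions at a low hadronic scale, with a normalization set by the infrared coupling. The evolution of their first transverse moments is not closed, and model calculations truncate it. We study the complete one-loop twist-three evolution at large $N_c$. For any smooth first moment we construct a quark–gluon–quark correlator on which the evolution closes exactly. We show that every regular input without antiquarks approaches this family, at an explicit rate. The T-odd moments are then fixed by the matrix elements of $g_2$ and $e$, with coefficients independent of the model and of the coupling. For the second Mellin moment the coefficient is $3\pi/5$. A strictly valence input gives no T-odd moment at any higher scale.

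PACS numbers: 12.38.Bx, 12.39.-x, 13.88.+e, 11.15.Pg

## 1. T-odd Distributions and the Hadronic Scale

A quark model supplies a boundary condition for QCD evolution at a scale $\mu_0$, which is fixed by the momentum fraction of the valence quarks [1]. Courtoy [2], following work with Scopetta and Vento [3], extended this matching to a coupling that freezes in the infrared. One-gluon exchange makes the Sivers and Boer–Mulders (BM) functions proportional to $a(\mu_0^2)=\alpha_s(\mu_0^2)/4\pi$. The outcome was a band $0.1<a(\mu_0^2)<0.3$ for the unevolved functions, together with an indication that a pure valence state is disfavoured.

The evolution of that band is a twist-three problem. The first transverse moments are quark–gluon–quark correlators at zero gluon momentum [4], and they mix with the correlators at all other gluon momenta [5,6]. Their equations were found not to simplify even at large $N_c$ [7].

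Present work either solves the full equations numerically [8–10] or truncates them. Recent model calculations use the twist-two kernel, possibly with an extra term $-N_c\delta(1-z)$ [11,12]. The version with that term is called the diagonal approximation. A recent two-loop study finds that it can overestimate the scale derivative by more than 50% [13].

The closest analytic work is the following.

- At large $N_c$, the projections of the correlators that enter $g_2$ and $e$ evolve autonomously [14,15].
- Henneman, Boer and Mulders [16] derived autonomous equations for the T-odd moments from Lorentz-invariance relations. Those relations fail in the presence of the gauge link [17], and no such equation holds for a general input [6]. Their Sivers kernel nevertheless coincides with the one found below. Their BM kernel, which is that of $h_L$, does not.
- Approximate links between the Sivers function and $g_2$ were proposed at large $x$ [18] and through the colour Lorentz force [19].

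Here we find exact solutions of the untruncated equations with nonzero T-odd moments, and show that they attract the other solutions. This gives a normalization of the T-odd moments from which $a(\mu_0^2)$ drops out.

We use massless one-loop kernels at leading order in $1/N_c$, where mixing with three-gluon operators is absent. The input may contain any number of gluons, but no antiquarks of the flavour considered.

## 2. The Running Coupling Constant and the Twist-Three Kernels

The coupling enters one-loop evolution only through

$$\tau=N_c\int_{\mu_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,a(\mu^2)=\frac34\ln\frac1R,\qquad R=\frac{\langle x\rangle_v(Q^2)}{\langle x\rangle_v(\mu_0^2)} .\tag{1}$$

The second equality is the large-$N_c$ evolution of the valence momentum. A perturbative and a frozen coupling matched to the same $R$ therefore give the same evolution. This is known from the all-orders scheme of Refs. [11,20]. The value $R=0.36$ used in Ref. [2] corresponds to $\tau=0.77$.

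We take the correlators $T$, $\Delta T$ and $E$ in the normalization of Ref. [9], with arguments $(x_1,x_2,x_3)=(-y,\,y-x,\,x)$. Thus $x$ and $y$ are the two quark momentum fractions. We set

$$S=T-\Delta T\quad\text{(Sivers)},\qquad S=E\quad\text{(BM)},\qquad F(x)=S(x,x).$$

Under $x\leftrightarrow y$, $T$ and $E$ are symmetric and $\Delta T$ is antisymmetric. The moments $f_{1T}^{\perp(1)}$ and $h_1^{\perp(1)}$ equal $\pm\pi F$, with a process-dependent sign [4].

Let $O(z_1,z_2,z_3)=\int dx\,dy\,e^{-i\sum_kx_kz_k}S$. The large-$N_c$ part of the known kernels (Refs. [6,21], and Eqs. (42)–(43) of Ref. [9]) is

$$\begin{aligned}\partial_\tau O=\tfrac32O+\sum_{i=1,3}\Big\{&\int_0^1\frac{d\alpha}{\alpha}\big[\bar\alpha\,O(z_i\to z_{i2}^\alpha)+\bar\alpha^2O(z_2\to z_{2i}^\alpha)-2O\big]\\&+2\epsilon_i\int_0^1d\alpha\int_0^{\bar\alpha}d\beta\,\bar\beta\,O(z_i\to z_{i2}^\alpha,\ z_2\to z_{2i}^\beta)\Big\}.\end{aligned}\tag{2}$$

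Here $\bar\alpha=1-\alpha$ and $z_{ik}^\alpha=\bar\alpha z_i+\alpha z_k$. In both cases $\epsilon_1=1$, while $\epsilon_3=0$ for Sivers and $\epsilon_3=1$ for BM.

In momentum space, each term changes one quark fraction $v$ and keeps the other one, $v_0$, fixed. The three substitutions are

$$v\to\bar\alpha v,\qquad v\to\bar\alpha v+\alpha v_0,\qquad v\to(1-\alpha-\beta)v+\beta v_0 .$$

The support $0<x,y<1$ of an input without antiquarks is therefore preserved.

Write $M=\max(x,y)$, $m=\min(x,y)$ and $g=M-m$. Let $\epsilon_M$ and $\epsilon_m$ be the $\epsilon_i$ of the quarks carrying $M$ and $m$. We call the regions $x>y$ and $x<y$ sectors. Changing variables to the fraction $\xi$ before the substitution, and integrating over $\beta$, gives

$$\partial_\tau S=\int d\xi\,k\,S\big|_\xi+\Big[\frac32-\ln\frac{Mmg^2}{\delta^4}\Big]S .\tag{3}$$

In $S|_\xi$ one fraction is replaced by $\xi$. The two must differ by more than $\delta$, and $\delta\to0$ at the end. The kernel has three parts:

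$$\begin{aligned}M\to\xi>M:&\quad k_A=\frac1{\xi-M}\Big[\frac M\xi+\frac{g^2}{(\xi-m)^2}\Big]+\frac{\epsilon_M}{\xi}\Big[1-\frac{g^2}{(\xi-m)^2}\Big],\\ m\to\xi>m:&\quad k_B=\frac m\xi\Big[\frac1{\xi-m}+\epsilon_m\frac{M+g}{M^2}\Big],\\ m\to\xi<m:&\quad k_C=\frac{g^2}{(M-\xi)^2}\Big[\frac1{m-\xi}+\epsilon_m\frac{2M-\xi}{M^2}\Big].\end{aligned}\tag{4}$$

All three are nonnegative.

## 3. Closed Evolution of the T-odd Moments

Define $\lambda=(1+\epsilon_m-\epsilon_M)/2$, so that the opposite sector has $\bar\lambda=1-\lambda$. There are three cases, and we attach a number $b$ to each.

| | $\epsilon_M$ | $\epsilon_m$ | $\lambda$ | $b$ |
|---|---|---|---|---|
| Sivers, $x>y$ | 0 | 1 | 1 | 1 |
| Sivers, $x<y$ | 1 | 0 | 0 | 1 |
| BM | 1 | 1 | 1/2 | 3 |

**Result 1.** *Let $F$ be twice continuously differentiable for $x>0$ and vanish for $x\ge1$. The correlator*

$$S(x,y)=\frac mM\Big[F(M)+\lambda\Big(1-\frac mM\Big)\big(2F(M)-MF'(M)\big)\Big]\tag{5}$$

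*solves the complete equation (3) if and only if*

$$\partial_\tau F(x)=\int_x^1\frac{dz}{z}P(z)\,F\Big(\frac xz\Big),\qquad P(z)=\frac{2z^2}{(1-z)_+}+bz+\frac12\delta(1-z).\tag{6}$$

To prove this, put $G(\xi)=F(\xi)/\xi^2$ and $\Phi=S/(Mm)$. Equation (5) becomes $\Phi=G(M)-\lambda gG'(M)$. We compute the contributions of the integral in Eq. (3) to $\partial_\tau\Phi$.

*The kernel $k_A$.* It acts on $G(\xi)-\lambda(\xi-m)G'(\xi)$ with weight

$$\frac\xi Mk_A=\frac2{\xi-M}-\frac1{\xi-m}-\frac c{(\xi-m)^2}+\frac{\epsilon_M}M,\qquad c=g-(1-\epsilon_M)\frac{g^2}M .$$

Integrating the nonsingular terms in $G'$ by parts gives

$$2\int_{M+\delta}^\infty d\xi\,\frac{G-\lambda gG'}{\xi-M}+\frac{\lambda g}MG(M)+\int_M^\infty d\xi\,G\Big[\frac{(1+\lambda)\epsilon_M}M-\frac1{\xi-m}-\frac{\bar\lambda c}{(\xi-m)^2}\Big].\tag{7}$$

*The kernel $k_B$ for $\xi>M$.* It reaches the opposite sector and acts on $G(\xi)-\bar\lambda(\xi-M)G'(\xi)$. Integration by parts gives

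$$\int_M^\infty d\xi\,G\Big[\frac1{\xi-m}+\frac{\bar\lambda g}{(\xi-m)^2}+(1+\bar\lambda)\epsilon_m\frac{M+g}{M^2}\Big].\tag{8}$$

*The kernels $k_B$ and $k_C$ for $0<\xi<M$.* They act on $G(M)-\lambda(M-\xi)G'(M)$. With $J=\ln\frac{mg^2}{M\delta^2}-1$, the two integrals needed are

$$\int_0^Md\xi\,\frac\xi m\,k=J+2\epsilon_m\frac gM,\qquad\int_0^Md\xi\,\frac\xi m\,k\,(M-\xi)=gJ-(1-\epsilon_m)\frac{g^2}m\ln\frac Mg .\tag{9}$$

In each row of the table, $\bar\lambda(g-c)=0$ and $\lambda(1-\epsilon_m)=0$. Hence the denominators $\xi-m$ cancel between Eqs. (7) and (8), and $\ln(M/g)$ drops out. Each row also satisfies

$$(1+\lambda)\epsilon_M+(1+\bar\lambda)\epsilon_m=b,\qquad(1+\bar\lambda)\epsilon_m=b\lambda,\qquad2\epsilon_m=(1+b)\lambda .$$

Adding the last term of Eq. (3), we obtain

$$\begin{aligned}\partial_\tau\Phi={}&2\int_{M+\delta}^\infty d\xi\,\frac{G-\lambda gG'}{\xi-M}+\Big[\frac12-2\ln\frac M\delta\Big]\Phi\\&+\frac bM\Big(1+\frac{\lambda g}M\Big)\int_M^\infty d\xi\,G+(2+b)\frac{\lambda g}MG(M).\end{aligned}$$

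The right-hand side equals $K(M)-\lambda gK'(M)$, where

$$K(M)=2\int_{M+\delta}^\infty\frac{d\xi\,G}{\xi-M}+\Big[\frac12-2\ln\frac M\delta\Big]G(M)+\frac bM\int_M^\infty d\xi\,G .$$

Equation (3) is therefore equivalent to $\partial_\tau G=K$. Multiplication by $M^2$ gives Eq. (6), which completes the proof.

The Mellin moments $F_N=\int_0^1dx\,x^{N-1}F$ of these solutions evolve as $e^{-\gamma_N\tau}$, with

$$\gamma_N=2\sigma_{N+1}-\frac b{N+1}-\frac12,\qquad\sigma_N=\psi(N+1)+\gamma_E .\tag{10}$$

These are the anomalous dimensions of $g_2$ [14] and $e$ [15].

The same calculation applies to $F=x^{-N}$ on the half-line, since all integrals converge for $N\ge1$. It gives the positive scaling solutions

$$S_N^*=e^{-\gamma_N\tau}M^{-N}\,r\,p(r),\qquad r=\frac mM,\qquad p(r)=1+\lambda(N+2)(1-r).\tag{11}$$

As a check, we insert Eq. (11) in the large-$N_c$ equation for the Sivers diagonal, Eq. (43) of Ref. [6]. The twist-two kernel contributes $-2\sigma_N+\frac32+\frac1{N(N+1)}$, the contact term $-2$, and the remaining integral $1-1/N$. Their sum is $-\gamma_N$.

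## 4. Evolution from a General Hadronic Input

A model need not have the form (5). To measure the departure from it, fix a real $N\ge1$ and define in each sector

$$f(r,\tau)=\frac{e^{\gamma_N\tau}}{r\,p(r)}\int_0^1dM\,M^{N-1}S\big|_{m=rM}.\tag{12}$$

The two sectors join at $r=1$, where $f=e^{\gamma_N\tau}F_N$. For the correlators (5), $f$ is constant.

We consider *regular* solutions. This means that the integral (12) converges absolutely and that, on finite $\tau$ intervals, $f$ is bounded, continuous, differentiable in $\tau$ and locally Hölder continuous in $r$. Boundedness requires $S$ to vanish at least linearly with a quark momentum. Hölder continuity makes the plus prescriptions well defined.

We also introduce

$$D_N=\int dx\,dy\,\varphi_NS,\qquad\varphi_N=\int_0^1du\,w(u)\,(\bar ux+uy)^{N-2},\tag{13}$$

with $w=2\bar u$ for Sivers and $w=1$ for BM. For integer $N\ge2$, these are the local matrix elements that give the genuine twist-three $x^N$ moments of $g_2$ and $e$ [14,15].

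**Result 2.** *Let $\Omega_N=\sup f-\inf f$ at the hadronic scale. Every regular solution obeys $D_N(\tau)=e^{-\gamma_N\tau}D_N(0)$ and*

$$\Big|F_N(\tau)-\frac{D_N(\tau)}{\rho_N}\Big|\le\Omega_N\,e^{-(\gamma_N+\kappa_N)\tau}.\tag{14}$$

*The rate $\kappa_N>0$ is given in Eq. (20), and*

$$\rho_N^{\rm Siv}=\frac2{N-1}\Big[\frac N2+\frac{N+2}{N+1}-\frac{2\sigma_N}N\Big],\qquad\rho_N^{\rm BM}=\frac{2(\sigma_N-1)}{N-1}+\frac{N+2}{2(N+1)},\tag{15}$$

*with limits understood at $N=1$.*

The proof uses two standard tools for Markov processes: Doob's transformation and Doeblin's minorization argument [22]. The explicit solution (11) is what makes them applicable.

### 4.1. The conserved average

The law for $D_N$ is due to Refs. [14,15]. We rederive it to fix the conventions and to cover real $N$.

Apply Eq. (2) to $\Theta(z)=\int_0^1du\,w(u)\,O(0,uz,z)$ and set $z=1$. After a translation, the terms that move a quark contain $O(s,t,1)$ with $0<s<t<1$. For $i=1$ their weight is

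$$w(t)\Big(\frac1s-\frac1t\Big)+2t\int_t^1\frac{du}{u^3}\,w(u).$$

The weight for $i=3$ follows by reflection, with a factor $\epsilon_3$ in the second term. The sums of the two weights are

$$\text{Sivers: }\ 2\bar t\Big(\frac1s-1\Big)+\frac{2\bar t}s,\qquad\text{BM: }\ \Big(\frac1s-t\Big)+\Big(\frac1s-1+t-s\Big).$$

With $\ell=1-s$ and $t=s+\ell u$, each sum times $dt$ equals $\ell P(\ell)\,w(u)\,du$ for $\ell<1$.

The terms that move only the gluon give $[\ln(u\bar u)-1]\,w(u)$, including their subtractions. With the cutoff $s>\delta$, the quark subtractions give $-\ln(u\bar u/\delta^2)\,w(u)$. Including the constant $3/2$, we find

$$\partial_\tau\Theta(z)=\int_0^1d\ell\,\ell P(\ell)\,\Theta(\ell z).$$

Now $\Theta$ is the Fourier transform of the distribution of $X=\bar ux+uy$, and this equation rescales $X$ by $\ell$. The moment of $X^{N-2}$, which is $D_N$, therefore evolves with $\gamma_N$.

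From now on, $\int dr$ includes the sum over sectors unless limits are shown. Since $dx\,dy=M\,dM\,dr$, we have

$$\bar f\equiv\int dr\,\omega(r)f(r,\tau)=\frac{D_N(0)}{\rho_N},\qquad\omega=\frac{\varphi_N\,r\,p}{\rho_N},\qquad\rho_N=\int dr\,\varphi_N\,r\,p,\tag{16}$$

with $\varphi_N$ taken at $M=1$. Thus $\omega$ is a probability density and $\bar f$ is conserved.

For BM, $\varphi_N=(1-r^{N-1})/[(N-1)(1-r)]$. For Sivers, this expression is the average over the two sectors, and in the sector $x>y$

$$\varphi_N=\frac{2\,[r^N-1+N(1-r)]}{N(N-1)(1-r)^2}.$$

Using $\int_0^1dr\,(1-r^N)/(1-r)=\sigma_N$ then gives Eq. (15).

### 4.2. A maximum principle

Equation (3) is scale invariant, so $\int_0^\infty d\zeta\,\zeta^{N-1}S(\zeta x,\zeta y)$ also solves it. The function $f$ is the ratio of this solution to $S_N^*$. The local terms cancel in the ratio, leaving

$$\partial_\tau f(r)=L_qf(r)\equiv\int dr'\,q(r,r')\,[f(r')-f(r)].\tag{17}$$

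Write $q=\hat q\,p(r')/p(r)$, with each $p$ taken in its own sector. In Eq. (4) we put $M=1$ and $m=r$. The substitutions $\xi=r'$ in $k_B$, $\xi=r/r'$ in $k_A$, and $\xi=1/r'$ in $k_B$ give, respectively,

$$\begin{aligned}\text{same sector, }r'>r:&\quad\hat q=\frac1{r'-r}+\epsilon_m(2-r),\\ \text{same sector, }r'<r:&\quad\hat q\ge\frac{(r'/r)^{N+1-\epsilon_M}}{r-r'},\\ \text{opposite sector}:&\quad\hat q=r'^N\Big[\frac{r'}{1-rr'}+\epsilon_m(2-r)\Big].\end{aligned}\tag{18}$$

In the second line we dropped $k_C$ and used $k_A\ge\xi^{\epsilon_M-1}/(\xi-1)$. We also have $k_A\le2/(\xi-1)$ and $1-rr'\ge r-r'$. Together with the form of $k_C$, these give $q\le\text{const}/(r-r')$ for $r'<r$, in either sector.

We need the following fact. *If $0\le\tilde q\le q$ and a regular function $U$ obeys $\partial_\tau U\le L_{\tilde q}U$, then $\sup U$ cannot increase.*

To see this, take $V=\ln(1/r)$. Only jumps with $r'<r$ increase $V$, and $\int_0^rdr'\,\ln(r/r')/(r-r')=\pi^2/6$. Hence $L_{\tilde q}V<C$ for some constant $C$. For $\eta>0$, the function $W=U-\eta(V+C\tau)$ satisfies $(\partial_\tau-L_{\tilde q})W<0$.

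Since $W\to-\infty$ as $r\to0$, it attains its maximum on any finite $\tau$ interval. At a maximum with $\tau>0$ we would have $\partial_\tau W\ge0\ge L_{\tilde q}W$, a contradiction. The maximum is therefore at $\tau=0$, and letting $\eta\to0$ proves the claim.

### 4.3. The rate of convergence

We use three elementary inequalities:

- $r-r'\le r(1-r')$;
- $r^{N+2-\epsilon_M}p(r)\le1$, which holds because $\lambda(N+2)\le N+2-\epsilon_M$;
- $(2-r)/p(r)\ge2/p(0)$ when $\epsilon_m=1$, because then $\lambda(N+2)\ge1$.

For the three lines of Eq. (18), they bound $q/p(r')$ from below by

$$\frac{1/r'+2\epsilon_m}{p(0)},\qquad\frac{r'^{\,N+1-\epsilon_M}}{1-r'},\qquad\frac{r'^N(r'+2\epsilon_m)}{p(0)},\tag{19}$$

where $\epsilon_M$, $\epsilon_m$ and $p(0)$ refer to the sector of $r$.

Taking the smallest applicable bound at each $r'$ gives $q(r,r')\ge\nu(r')$ for all $r$. In the BM case $f$ is the same in both sectors, so we identify the sectors and add the third bound to the smaller of the first two. The total weight $\kappa_N=\int dr\,\nu$ is

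$$\begin{aligned}\kappa_N^{\rm Siv}&=\int_0^1dr\Big[\frac{r^N(r+2)}{N+3}+\big(1+(N+2)\bar r\big)\min\Big\{r^{N+1},\frac{2+1/r}{N+3}\Big\}\Big],\\ \kappa_N^{\rm BM}&=\int_0^1dr\Big(1+\frac{N+2}2\bar r\Big)\Big[\frac{2r^N(r+2)}{N+4}+\min\Big\{\frac{r^N}{\bar r},\frac{4+2/r}{N+4}\Big\}\Big].\end{aligned}\tag{20}$$

For $N=1,2$ these integrals are elementary. The entries of the minimum cross at $r\simeq0.885,\ 0.859$ for Sivers and at $r\simeq0.595,\ 0.646$ for BM.

By Eq. (17), the function

$$U=e^{\kappa_N\tau}f-\int_0^\tau d\tau'\,e^{\kappa_N\tau'}\int dr'\,\nu(r')f(r',\tau')$$

obeys $\partial_\tau U=L_{q-\nu}U$. The maximum principle, applied to $\pm U$, gives

$$\sup f-\inf f\le\Omega_Ne^{-\kappa_N\tau}.$$

Both $f(1,\tau)=e^{\gamma_N\tau}F_N$ and $\bar f=e^{\gamma_N\tau}D_N/\rho_N$ lie between $\inf f$ and $\sup f$. This proves Eq. (14).

## 5. Complete Evolution and Final State Interactions

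### 5.1. The normalization

When $D_N\ne0$, Result 2 gives $F_N/D_N\to1/\rho_N$. Both functions have $\rho_2=5/3$, so

$$\int_0^1dx\,x\,f_{1T}^{\perp(1)}\simeq\pm\frac{3\pi}5\int dx\,dy\,T,\qquad\int_0^1dx\,x\,h_1^{\perp(1)}\simeq\pm\frac{3\pi}5\int dx\,dy\,E .\tag{21}$$

These relations are exact at all scales for the correlators (5). For any other regular input, the relative error is at most $(\Omega_2/|\bar f|)\,R^{3\kappa_2/4}$.

The right-hand sides are local matrix elements, and the first is the one measured by $d_2$. At lowest order $S$ is proportional to $a(\mu_0^2)$. This factor cancels from Eq. (21) and from its relative error. The factor-of-three uncertainty of Ref. [2] is thus traded for a quantity accessible to inclusive scattering or lattice QCD, plus a shape-dependent remainder that decreases with the scale.

### 5.2. The truncated kernels

When $D_N\ne0$, the asymptotic exponent of $F_N$ must be $\gamma_N$. It exceeds the twist-two exponent, that of $f_1$ or $h_1$, by

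$$1+\frac1N\quad\text{(Sivers)},\qquad\frac N{N+1}\quad\text{(BM)}.\tag{22}$$

Twist-two evolution sets this difference to $0$, and the diagonal approximation sets it to $2$. Both are asymptotically wrong for every $N\ge1$, with one exception: the diagonal approximation has the correct exponent for the $N=1$ Sivers moment.

The table evaluates the formulas at $R=0.36$, using the large-$N_c$ form of all kernels. The last three columns give $F_N(Q^2)/F_N(\mu_0^2)$.

| | $N$ | $\gamma_N$ | $\rho_N$ | $\kappa_N$ | $e^{-\kappa_N\tau}$ | Eq. (6) | twist two | diagonal |
|---|---|---|---|---|---|---|---|---|
| Sivers | 1 | 2 | $\frac{17}2-\frac{2\pi^2}3$ | 0.90 | 0.50 | 0.22 | 1 | 0.22 |
| Sivers | 2 | 17/6 | 5/3 | 0.60 | 0.63 | 0.11 | 0.36 | 0.078 |
| BM | 1 | 1 | $\frac{\pi^2}3-\frac54$ | 2.06 | 0.21 | 0.46 | 0.68 | 0.15 |
| BM | 2 | 13/6 | 5/3 | 1.33 | 0.36 | 0.19 | 0.32 | 0.068 |

For the inputs (5), twist-two evolution overestimates the two Sivers moments by factors of 4.6 and 3.2. The diagonal approximation underestimates the $N=1$ BM moment, which gives the BM shift studied in Ref. [11], by a factor of 3.2. The truncation therefore matters as much as the whole range of couplings in Ref. [2].

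### 5.3. The pure valence scenario

For $x\ne y$, the operator defining $S$ creates or absorbs a gluon of momentum fraction $g$. Its matrix element vanishes in a state without gluons. A valence calculation with eikonal gluon exchange supplies only the value at $g=0$. We describe it as the limit of inputs confined to a narrow strip around that line.

**Result 3.** *Consider regular solutions for which, at the hadronic scale, $|f|\le B$ and $S=0$ for $g>\varepsilon M$. For any fixed $\tau>0$, $F_N(\tau)$ vanishes at least as a power of $\varepsilon$ when $\varepsilon\to0$, whatever the value of $F_N(0)$.*

By linearity and the maximum principle, we may take $f\ge0$. Consider jumps of length $d<1/4$ within a sector, upward if $r\le1/2$ and downward otherwise. Equation (18) gives $q\ge c_1/d$ with $c_1=2^{-N-1}/(N+3)$. The end point satisfies $r'\ge d$. Also $\omega(r')\ge c_2r'$ for some $c_2>0$, because $\varphi_N$ is bounded away from zero.

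Let $q_1=c_1/d$ for such jumps with $d_0<d<1/4$, and $q_1=0$ otherwise. Its total weight is $\Lambda=c_1\ln\frac1{4d_0}$, and $q_1\le c_1\omega/(c_2d_0^2)$. Hence

$$\partial_\tau f\le L_{q-q_1}f-\Lambda f+\frac{c_1\bar f}{c_2d_0^2}.$$

The maximum principle, applied to $e^{\Lambda\tau}\big[f-c_1\bar f/(c_2d_0^2\Lambda)\big]$, gives

$$0\le e^{\gamma_N\tau}F_N(\tau)\le B\,(4d_0)^{c_1\tau}+\frac{c_1\bar f}{c_2d_0^2\Lambda}.\tag{23}$$

The conserved average is $\bar f=O(B\varepsilon)$. Choosing $d_0=\varepsilon^{1/3}$ proves the result.

Within our approximations, a nonzero T-odd moment at the experimental scale therefore requires gluons of finite momentum at the hadronic scale. Reference [2] inferred a preference for such gluons from one parametrization of the coupling, whereas this conclusion holds for every coupling. Conversely, an input with $F=0$ and $D_N\neq0$ generates a T-odd moment. This was observed numerically in Ref. [8], and Eq. (14) gives its asymptotic size.

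## 6. Conclusions

At one loop and large $N_c$, the evolution of the Sivers and Boer–Mulders first moments closes exactly on the correlators (5). Every regular input without antiquarks approaches this family, moment by moment. The T-odd moments are then determined by the twist-three matrix elements of $g_2$ and $e$, and the infrared coupling enters only through the valence momentum ratio $R$. A quark model must therefore supply the quark–gluon correlation at finite gluon momentum, since the value at zero momentum alone does not survive evolution.

We have not controlled $1/N_c^2$ terms, two-loop kernels or antiquarks in the input. As an indication of the first, our values $N_c\gamma_2=17/2$ and $13/2$ compare with $77/9$ and $55/9$ from the full kernels [9]. Keeping $C_F=4/3$ in Eq. (1) would change $\tau$ from $0.77$ to $0.86$.

The rates $\kappa_N$ are lower bounds. At $R=0.36$ they make the error in Eq. (21) small only for inputs reasonably close to Eq. (5), and for other inputs the relation is asymptotic. It can be tested in joint analyses of $g_2$ and the Sivers asymmetry [10], for which Eq. (5) provides a parametrization that keeps its form under large-$N_c$ evolution.
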